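\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{lemma:overlap}{Lemma \ref{lem:overlap}}
\newtheorem*{lemma:line}{Lemma \ref{lem:line}}
\newtheorem*{lemma:separate}{Lemma \ref{lem:separate}}
\newtheorem*{lemma:degree}{Lemma \ref{lem:degree}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Fl}{\mathcal{F}}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\qbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}

\title[The number of Kazhdan-Lusztig polynomials]
{Factorially many Kazhdan-Lusztig polynomials $P_{id,w}(q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for large $N$, the Kazhdan-Lusztig polynomial
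$P_{id,w}(q)$ takes at least $N^{N/1000}$ different values as $w$ runs
through $S_N$. This establishes the conjecture of Lacabanne,
Tubbenhauer, and Vaz that the number of these polynomials grows
superexponentially, and it is best possible up to the constant in the
exponent. The proof combines small maps of Zelevinsky type with
evaluation at roots of unity.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Kazhdan and Lusztig~\cite{KL1} attached a polynomial $P_{u,w}(q)$ to
any two permutations $u,w\in S_N$, and they showed~\cite{KL2} that it
records the local intersection cohomology of the Schubert variety
$X_w$ along the cell of $u$. The polynomial $P_{id,w}(q)$ belongs to
the most singular point of $X_w$. A basic problem is to understand the
map $w\mapsto P_{id,w}(q)$, that is, which polynomials occur and how
much of $w$ they remember.

This map is understood over the smallest polynomials. The permutations
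with $P_{id,w}(q)=1$ are those for which $X_w$ is smooth.
Woo~\cite{Woo} determined those with $P_{id,w}(q)=1+q^h$, confirming a
conjecture of Billey and Braden~\cite{BilBra}, and in an appendix to
his paper Billey and Weed described them by $66$ forbidden patterns.
Burrull, Li, and Zeng~\cite{BLZ} have recently treated the case in
which $P_{id,w}(1)=3$ and the singular locus is irreducible.

Much less is known about the map as a whole. Let
$$K(N)=\#\{P_{id,w}(q)\mid w\in S_N\}$$
be the size of its image. Lacabanne, Tubbenhauer, and Vaz computed
$K(N)$ for $N\leq 11$, finding $K(11)=293189$, and they conjectured
that $K(N)$ grows faster than every exponential
function~\cite[Conj.~5.2]{LTV}. We prove a stronger statement. In it,
$\varphi$ denotes Euler's function.

\begin{theorem}
\label{thm:main}
For all sufficiently large $N$, we have $K(N)\geq N^{N/1000}$.

More precisely, let $b\geq2$ and $t\geq1$ be such that
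$\varphi(d)>12b^3$ for all $d>4bt$, and let
$N\geq162bt+324b^2+118$. To each $\tau\in(S_b)^t$ one can explicitly
associate $w_1,w_2\in S_N$ so that the pair
$\big(P_{id,w_1}(q),P_{id,w_2}(q)\big)$ determines $\tau$.
Consequently $K(N)\geq(b!)^{t/2}$.
\end{theorem}

To deduce the first part from the second, put
$b=\lfloor N^{0.33}\rfloor$ and take $t$ as large as the bound on $N$
allows, so that $bt\sim N/162$. Since $\varphi(d)=d^{1-o(1)}$
\cite[Thm.~327]{HW}, the hypothesis on $\varphi$ holds for large $N$.
Then $\frac t2\log b!\sim\frac{0.33}{324}N\log N$, and
$0.33/324>1/1000$.

The trivial bound $K(N)\leq N!$ shows that the theorem gives the
correct order of $\log K(N)$. It also has the following consequences.

\begin{corollary}
\label{cor:main}
\leavevmode
\begin{enumerate}
\item[(i)] In each of the types $A_{N-1}$, $B_N$, $C_N$, and $D_N$,
the number of distinct polynomials $P_{id,w}(q)$ is $N^{\Theta(N)}$,
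and so is the number of distinct polynomials $P_{u,w}(q)$.
\item[(ii)] The germs of the complex Schubert varieties $X_w$,
$w\in S_N$, at the identity point have $N^{\Theta(N)}$ different
homeomorphism types.
\item[(iii)] For any fixed pattern, the permutations avoiding it
account for a fraction at most $N^{-\Omega(N)}$ of the $K(N)$
polynomials.
\end{enumerate}
\end{corollary}

Part (i) holds because each of these Weyl groups has order at most
$2^NN!$ and contains $S_N$ as a standard parabolic subgroup. Part (ii)
follows from the topological invariance of intersection
cohomology~\cite{GM}. Part (iii) follows from the theorem of Marcus
and Tardos~\cite{MT} that only exponentially many permutations avoid a
given pattern.

Part (iii) also indicates the difficulty. The classes in \cite{Woo},
and the classes for which Lascoux~\cite{Las} and Billey and
Warrington~\cite{BilWar} gave positive formulas, all avoid a pattern.
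They can therefore supply only exponentially many polynomials.
Polo~\cite{Polo} realized every polynomial $P$ with nonnegative
integer coefficients and constant term $1$ as some $P_{u,w}(q)$, but
he needs $N=1+\deg P+P(1)$, so his construction also gives only
exponentially many polynomials in $S_N$. Lower bounds on the size of
coefficients, such as those of \cite{GLTV}, do not bound the number of
polynomials. We have to distinguish polynomials that we cannot compute.

To prove Theorem~\ref{thm:main}, we first show in
Section~\ref{sect:padding} how to enlarge an arbitrary permutation
$\tau$ to a permutation $w$, only a constant factor larger, whose
Kazhdan-Lusztig polynomials are explicit linear combinations of those
of $\tau$. The map used for this is modelled on the resolutions of
Zelevinsky~\cite{Zel} and Cortez~\cite{Cor}; see \cite{Lar} for other
ways of building small maps. As in \cite{Polo,Woo}, we read
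Kazhdan-Lusztig polynomials off from the fibers. Our source variety is
singular, however, and its unknown intersection cohomology is carried
along. In Section~\ref{sect:recover} we enlarge twice. The resulting
polynomial is a weighted sum of terms whose degrees give the rank
function of $\tau$, and we separate these terms one row at a time by
evaluating at roots of unity.

The constant $1/1000$ has not been optimized. Lacabanne, Tubbenhauer,
and Vaz go further than their conjecture and speculate that almost all
of the polynomials $P_{id,w}(q)$ are different. We do not prove this,
nor the weaker statement that $K(N)=(N!)^{1-o(1)}$; see
Remark~\ref{rem:limit}.

\section{Preliminaries}

\subsection{The symmetric group and Bruhat order}

We write $\ell(w)$ for the number of inversions of $w\in S_m$ and
$s_i$ for the transposition $(i,i+1)$. The {\bf rank function} of $w$ is
$$r_w(k,j)=\#\{i\leq k\mid w(i)\leq j\},\qquad 0\leq k,j\leq m.$$
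It determines $w$, and $y\leq w$ in {\bf Bruhat order} exactly when
$r_y\geq r_w$ everywhere.

We identify $(S_b)^t$ with the subgroup of $S_{bt}$ that preserves
each {\bf block} $\{p+1,\ldots,p+b\}$, where $p$ is a multiple of $b$.
If $\tau=(\tau_1,\ldots,\tau_t)$ lies in this subgroup, then the
permutations $y\leq\tau$ are the tuples $(y_1,\ldots,y_t)$ with
$y_i\leq\tau_i$ for all $i$, and $\ell(y)=\sum\ell(y_i)$.

We write $[a]=(q^a-1)/(q-1)$, and $\qbinom{a}{c}$ denotes a Gaussian
binomial coefficient.

\subsection{Pairs of flags}

We work over the algebraic closure of a finite field $\Fq$. Whenever
we count subspaces or sum over them, they are understood to be defined
over $\Fq$. An identity between rational functions of $q$ may be
checked by letting $q$ run through the prime powers.

Let $\Fl_m$ be the variety of complete flags in an $m$-dimensional
space. A pair of flags $(E,F)$ has {\bf relative position} $y\in S_m$ if
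$$\dim(F_k\cap E_j)=r_y(k,j)\quad\text{for all }k,j.$$
These pairs form a $GL_m$-orbit $\Orb_y\subseteq\Fl_m\times\Fl_m$.
For fixed $E$, there are $q^{\ell(y)}$ flags $F$ in relative position
$y$. The closure $\overline{\Orb}_w$ is the union of the $\Orb_y$ with
$y\leq w$, and it is a locally trivial bundle over $\Fl_m$ with fiber
the {\bf Schubert variety} $X_w$. The orbits on pairs of partial flags
are likewise classified by the dimensions of the intersections.

\subsection{Kazhdan-Lusztig polynomials}
\label{sect:KL}

We use the following facts from \cite{KL1,KL2}. The polynomial
$P_{y,w}$ has nonnegative coefficients. It is $0$ unless $y\leq w$, it
is $1$ if $y=w$, and it has degree less than $(\ell(w)-\ell(y))/2$ if
$y<w$. For $y,\tau\in(S_b)^t$ we have
\begin{equation}
\label{eqn:product}
P_{y,\tau}=\prod_{i=1}^tP_{y_i,\tau_i}.
\end{equation}
Suppose $ws_i<w$, and let $y^-<y^+$ be the two elements of
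$\{y,ys_i\}$. Dropping the subtracted terms from the Kazhdan-Lusztig
recursion gives the coefficientwise inequality
\begin{equation}
\label{eqn:recursion}
P_{y,w}\leq P_{y^-,ws_i}+qP_{y^+,ws_i}.
\end{equation}

For an irreducible variety $X$, let $\IC(X)$ be its $\ell$-adic
intersection cohomology complex, normalized to be the constant sheaf
in degree $0$ on the smooth locus. If $(E,F)$ has relative position
$y$, we write
$$P_w(E,F)=P_{y,w}(q).$$
By \cite{KL2}, this is the trace of Frobenius on the stalk of
$\IC(\overline{\Orb}_w)$ at $(E,F)$.

Let $D=\dim\Orb_w$. Among $GL_m$-equivariant complexes $\mathcal K$ on
$\overline{\Orb}_w$, the complex $\IC(\overline{\Orb}_w)$ is
characterized by the following conditions~\cite{BBD,GM}. It is the
constant sheaf on $\Orb_w$, its Verdier dual is $\mathcal K[2D](D)$,
and for every other orbit $\Orb$,
\begin{equation}
\label{eqn:support}
\mathcal H^i(\mathcal K)|_{\Orb}=0\quad\text{for } i\geq D-\dim\Orb.
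\end{equation}

\section{Padding a permutation}
\label{sect:padding}

Proofs of the lemmas in this section and the next are collected in
Section~\ref{sect:lemmas}.

\subsection{The padding formula}

A {\bf padding datum} for $S_m$ consists of positive integers
$e_1<\cdots<e_m$, $f_1<\cdots<f_m$, and $N$ such that
$$e_{i+1}-e_i\geq3,\quad f_{i+1}-f_i\geq3\quad(1\leq i<m),
\qquad N\geq e_m+f_m+3.$$
We put $e_{m+1}=f_{m+1}=N$. The {\bf padding} of $\tau\in S_m$ is the
longest permutation $w\in S_N$ such that
\begin{equation}
\label{eqn:paddef}
r_w(f_k,e_j)=r_\tau(k,j)\quad\text{for }1\leq k,j\leq m.
\end{equation}
We will see below that it exists and is unique.

By a {\bf chain} we mean a sequence of subspaces
$A_1\subset\cdots\subset A_m$ with $\dim A_i=i$. Let $T$ be the
variety of pairs $\theta=(A,B)$ of chains in $N$-space with $A_m=B_m$.
Such a pair consists of two complete flags in $A_m$, so it has a
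relative position in $S_m$, and $P_\tau(A,B)$ is defined. Let
$$Y_\theta=\{(E,F)\in\Fl_N\times\Fl_N\mid
A_i\subseteq E_{e_i}\text{ and }B_i\subseteq F_{f_i}\text{ for all }i\}.$$

\begin{theorem}
\label{thm:padding}
Let $w$ be the padding of $\tau$. For all flags $E$ and $F$ in $\Fq^N$,
$$P_w(E,F)=\sum_{\theta}P_\tau(A,B),$$
where the sum is over all $\theta=(A,B)\in T$ with $(E,F)\in Y_\theta$.
\end{theorem}

For example, take $m=1$, $e_1=f_1=2$, and $N=7$. Then $w=7265431$, and
for $E=F$ the sum counts the lines in $E_2$. Hence $P_{id,w}(q)=1+q$.

\subsection{A small map}

We now prove Theorem~\ref{thm:padding}. Let
$$Z=\{(\theta,E,F)\mid\theta\in T,\ (E,F)\in Y_\theta\},$$
and let $\pi\colon Z\to\Fl_N\times\Fl_N$ be the projection, which is
proper and $GL_N$-equivariant. Given $\theta$, we can choose
$E_{e_m},E_{e_{m-1}},\ldots,E_{e_1}$ in this order, then the rest of
$E$, and then $F$ in the same way. Thus $Z\to T$ is a tower of
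Grassmann bundles. We write $\varepsilon$ for the dimension of its
fibers $Y_\theta$.

\begin{lemma}
\label{lem:overlap}
For every $\theta\in T$, the variety
$$\{(\theta',E,F)\mid\theta'\in T\setminus\{\theta\},\
(E,F)\in Y_\theta\cap Y_{\theta'}\}$$
has dimension less than $\varepsilon$.
\end{lemma}

The lemma implies that $\pi$ is small. Because it holds for each
$\theta$ separately, it also controls the restrictions of $\pi$ that
we need.

Let $T_y\subseteq T$ be the set of pairs in relative position $y$, and
let $Z_y^\circ$ be its preimage in $Z$. The union $Z_\tau$ of the
$Z_y^\circ$ with $y\leq\tau$ is closed and irreducible, and it is
locally the product of $X_\tau$ with a smooth variety. Therefore the
trace of Frobenius on $\IC(Z_\tau)$ at $((A,B),E,F)$ is $P_\tau(A,B)$.
Put
$$\mathcal K=R\pi_*\IC(Z_\tau).$$
By the Grothendieck-Lefschetz trace formula, it is enough to show that
$\mathcal K=\IC(\overline{\Orb}_w)$.

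We first identify $\pi(Z_\tau)$. Let $\Omega$ be the set of pairs
$(E,F)$ with $\dim(F_{f_k}\cap E_{e_j})=r_\tau(k,j)$ for all
$1\leq k,j\leq m$. Given $(A,B)\in T_\tau$, choose nested subspaces
$U_j$ of dimension $e_j-j$ and nested subspaces $U'_k$ of dimension
$f_k-k$ so that the sum $A_m+U_m+U'_m$ is direct. Any flags with
$E_{e_j}=A_j\oplus U_j$ and $F_{f_k}=B_k\oplus U'_k$ give a pair in
$\Omega$. On $Z^\circ_\tau$ the intersections in question always have
dimension at least $r_\tau(k,j)$, so a dense open subset of $Z_\tau$
maps into $\Omega$.

Now $\Omega$ is the preimage of a single orbit on pairs of partial
flags. The set $\pi(Z_\tau)$ is closed and $GL_N$-stable, and
membership in it depends only on these partial flags. Hence
$\pi(Z_\tau)=\overline\Omega$. The dense orbit of this irreducible
variety is indexed by the unique longest permutation satisfying
\eqref{eqn:paddef}. Thus $w$ exists and
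$\pi(Z_\tau)=\overline{\Orb}_w$.

Let $D=\dim Z_\tau$, and for $y\leq\tau$ let
$\kappa_y=\ell(\tau)-\ell(y)$, so that
$$D=\dim T_y+\varepsilon+\kappa_y.$$
Along $Z_y^\circ$ the stalks of $\IC(Z_\tau)$ lie in degrees at most
$\kappa_y$, and in degrees less than $\kappa_y$ when $y\neq\tau$. Let
$\Orb\subseteq\overline{\Orb}_w$ be an orbit, and let
$\Phi\subseteq T$ be the fiber of $\pi\colon Z\to\Fl_N\times\Fl_N$
over one of its points. There are two cases.

Suppose that $\Phi$ has more than one point, and let $d=\dim\Phi$.
Each point of $Y_\theta\cap\Orb$ lies in $Y_{\theta'}$ for a nonempty
$d$-dimensional set of $\theta'\neq\theta$. So
Lemma~\ref{lem:overlap} gives
$\dim(Y_\theta\cap\Orb)\leq\varepsilon-1-d$ for every $\theta$. If
$y\leq\tau$ and $\Phi\cap T_y$ is nonempty of dimension $d_y\leq d$, then
\begin{equation}
\label{eqn:dim}
\dim\Orb+d_y=\dim\big(\pi^{-1}(\Orb)\cap Z^\circ_y\big)
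\leq D-\kappa_y-1-d.
\end{equation}
Thus $2d_y+\kappa_y<D-\dim\Orb$. The compactly supported cohomology of
$\Phi\cap T_y$ with coefficients in $\IC(Z_\tau)$ lies in degrees at
most $2d_y+\kappa_y$. By proper base change, \eqref{eqn:support} holds
along $\Orb$. Moreover, \eqref{eqn:dim} shows that
$\pi^{-1}(\Orb)\cap Z_\tau$ is not dense in $Z_\tau$, so
$\Orb\neq\Orb_w$.

Suppose instead that $\Phi$ is a single point, lying in $T_y$. Then
$\dim\Orb\leq D-\kappa_y$, and the stalk of $\mathcal K$ is a stalk of
$\IC(Z_\tau)$ along $Z_y^\circ$. So \eqref{eqn:support} holds unless
$\dim\Orb=D$.

The orbit $\Orb_w$ belongs to the second case, and its preimage is
dense in $Z_\tau$. It follows that $\dim\Orb_w=D$, that this preimage
lies in $Z^\circ_\tau$, and that $\pi$ is proper and bijective over
$\Orb_w$. Therefore $\mathcal K$ is the constant sheaf on $\Orb_w$.
Finally, proper pushforward commutes with duality. All the conditions
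of Section~\ref{sect:KL} hold, and Theorem~\ref{thm:padding} is proved.

\subsection{Two polynomials at the identity}

For $v\in S_m$, define
$$I_v(q)=\sum_{y\in S_m}q^{\ell(y)}P_{y,v}(q),\qquad
J_v(q)=\sum_{\substack{y\in S_m\\ y(1)=1}}q^{\ell(y)}P_{y,v}(q).$$
The first is the Poincar\'e polynomial of the global intersection
cohomology of $X_v$, and it has degree $\ell(v)$.

\begin{corollary}
\label{cor:IJ}
Let $m\geq2$ and $N\geq9m+1$, and put $c_m=[1][3]\cdots[2m-1]$. Every
$v\in S_m$ has paddings $v',v''\in S_N$ with
$$P_{id,v'}=c_mI_v\qquad\text{and}\qquad P_{id,v''}=c_mJ_v.$$
\end{corollary}

\begin{proof}
Take $e_i=3i-2$ for all $i$ and $f_i=3m+3i$ for $i\geq2$. For $v'$
take $f_1=3m+3$, and for $v''$ take $f_1=1$. Apply
Theorem~\ref{thm:padding} with $E=F$.

There are $c_m$ choices for $A$, since $A_i/A_{i-1}$ is a line in the
space $E_{3i-2}/A_{i-1}$ of dimension $2i-1$. Each choice has
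$A_1=E_1$. Because $B_m=A_m\subseteq E_{3m-2}$, the conditions on $B$
hold automatically for $v'$, and for $v''$ they reduce to $B_1=A_1$.
Summing over $B$ gives $I_v$ and $J_v$ respectively.
\end{proof}

\section{Recovering a permutation from two polynomials}
\label{sect:recover}

Throughout this section $b$, $t$, and $N$ are as in the second part of
Theorem~\ref{thm:main}. We put
$$n=bt,\qquad h=4n+12b^2+4,\qquad g=h+12b^2+2,$$
so that $h\equiv0$ and $g\equiv2$ modulo $4$.

\subsection{The permutations $w_1$ and $w_2$}

Consider the padding datum for $S_n$ with
$$e_j=g+5j,\qquad f_k=h+5k\qquad(1\leq j,k\leq n)$$
and with ambient dimension
$$M=e_{n+1}=f_{n+1}=e_n+f_n+3=18n+36b^2+13.$$
Given $\tau\in(S_b)^t\subseteq S_n$, let $v\in S_M$ be its padding.
The hypothesis on $N$ says that $N\geq9M+1$. In the notation of
Corollary~\ref{cor:IJ}, we may therefore define $w_1=\tau'$ and
$w_2=v''$ in $S_N$. Then
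\begin{equation}
\label{eqn:w12}
P_{id,w_1}=c_nI_\tau\qquad\text{and}\qquad P_{id,w_2}=c_MJ_v.
\end{equation}

\subsection{Calculation of $J_v$}

For any permutation $u$, define the rational function
$$R^{k,j}_u(q)=\frac{1}{I_u(q)}\sum_y q^{\ell(y)+r_y(k,j)}P_{y,u}(q).$$
It is the average of $q^{\dim(F_k\cap E_j)}$ over $X_u$, weighted by
Kazhdan-Lusztig polynomials. For $1\leq k,j\leq n$, put
\begin{align*}
\rho_k&=\frac{1-q^{f_{k+1}-k}}{1-q^{f_k-k}},&
\alpha_k&=(\rho_k-1)\prod_{k<l\leq n}\rho_l,\\
\sigma_j&=\frac{1-q^{e_{j+1}-j}}{1-q^{e_j-j}},&
\beta_j&=(\sigma_j-1)\prod_{j<l\leq n}\sigma_l.
\end{align*}
These weights do not depend on $\tau$. Finally, let
$$W_\tau=\sum_{k,j=1}^n\alpha_k\beta_jR^{k,j}_\tau.$$

\begin{lemma}
\label{lem:line}
There are rational functions $C_1\neq0$ and $C_2$, independent of
$\tau$, such that $J_v=C_1I_\tau\cdot(C_2+W_\tau)$.
\end{lemma}

\subsection{Separating the terms}

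The terms of $W_\tau$ are not separated by degree. However, each
$R^{k,j}_\tau$ depends on at most one block of $\tau$, so up to a
power of $q$ it is a quotient of polynomials of small degree. The
weights, on the other hand, have zeros at roots of unity of large
degree. This is the basis of the next lemma.

\begin{lemma}
\label{lem:separate}
Suppose $\tau,\tilde\tau\in(S_b)^t$ and $W_\tau=W_{\tilde\tau}$. Then
$R^{k,j}_\tau=R^{k,j}_{\tilde\tau}$ for all $k$ and $j$.
\end{lemma}

We still cannot compute the functions $R^{k,j}_\tau$, but the
following bound determines their degrees.

\begin{lemma}
\label{lem:degree}
For any permutations $y\leq u$ and any $k$ and $j$,
$$\ell(y)+r_y(k,j)+\deg P_{y,u}\leq\ell(u)+r_u(k,j).$$
\end{lemma}

We can now finish the proof of Theorem~\ref{thm:main}. By
\eqref{eqn:w12}, the polynomials $P_{id,w_1}$ and $P_{id,w_2}$
determine $I_\tau$ and $J_v$. By Lemma~\ref{lem:line} these determine
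$W_\tau$, and by Lemma~\ref{lem:separate} this determines every
$R^{k,j}_\tau$.

In the sum defining $R^{k,j}_\tau$, all terms have nonnegative
coefficients. The term $y=\tau$ has degree $\ell(\tau)+r_\tau(k,j)$,
and by Lemma~\ref{lem:degree} no term has larger degree. Since
$\deg I_\tau=\ell(\tau)$, we obtain
$$\deg R^{k,j}_\tau=r_\tau(k,j),$$
where the degree of a quotient is the difference of the degrees. So
the two polynomials determine the rank function of $\tau$, and hence
$\tau$. There are $(b!)^t$ choices for $\tau$ and at most $K(N)^2$
pairs of polynomials, so $K(N)\geq(b!)^{t/2}$.

\begin{remark}
\label{rem:limit}
The roots of unity that we use have order less than $N$, and their
degrees must exceed $12b^3$. This confines $\tau$ to blocks of size
below $N^{1/3}$. A more economical padding would improve the constant
in Theorem~\ref{thm:main}, but a further idea would be needed to reach
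$K(N)=(N!)^{1-o(1)}$.
\end{remark}

\section{Lemmas}
\label{sect:lemmas}

We start with an estimate needed for Lemma~\ref{lem:overlap}. It is a
version for partial flags of the inequality of Diaconis and
Graham~\cite{DG} between the number of inversions of a permutation and
its total displacement.

\begin{lemma}
\label{lem:cells}
Let $A$ be a chain in a space of dimension $m+c$, and let
$x_1,\ldots,x_m\geq0$. The chains $A'$ with $\dim(A_i+A'_i)=i+x_i$ for
all $i$ form a variety of dimension at most
$$2\sum_{i<m}x_i+(c+1)x_m.$$
\end{lemma}

\begin{proof}
Extend $A$ to a complete flag. Our variety is a union of Schubert
cells for this flag. They are indexed by the injections
$\gamma\colon\{1,\ldots,m\}\to\{1,\ldots,m+c\}$ such that
$$x_i=\#\{a\leq i\mid\gamma(a)>i\}\quad\text{for all }i.$$
The dimension of the cell of $\gamma$ is the number of pairs $(a,l)$
with $l<\gamma(a)$ and $l\notin\{\gamma(1),\ldots,\gamma(a)\}$.

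Exactly $x_a$ of the numbers $1,\ldots,a$ are missing from
$\{\gamma(1),\ldots,\gamma(a)\}$. So at most $\sum_{a\leq m}x_a$ of
the pairs have $l<a$. The other pairs satisfy $a\leq l<\gamma(a)$.
There are at most $x_l$ of these for each $l<m$, and at most $x_m$ for
each of the $c$ values $m\leq l<m+c$. Adding gives the bound.
\end{proof}

\begin{lemma:overlap}
For every $\theta\in T$, the variety
$$\{(\theta',E,F)\mid\theta'\in T\setminus\{\theta\},\
(E,F)\in Y_\theta\cap Y_{\theta'}\}$$
has dimension less than $\varepsilon$.
\end{lemma:overlap}

\begin{proof}
Write $\theta=(A,B)$ and $\theta'=(A',B')$. We divide the variety into
finitely many pieces according to the numbers
$$x_i=\dim(A_i+A'_i)-i,\qquad y_i=\dim(B_i+B'_i)-i.$$
Note that $x_m=y_m$. Call this number $z$, and put
$\Sigma=\sum_{i<m}(x_i+y_i)$. Then $z\leq m$, and $\Sigma+z\geq1$
because $\theta'\neq\theta$.

We first bound the dimension of the set of possible $\theta'$. By
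Lemma~\ref{lem:cells} with $c=N-m$, the chain $A'$ varies in dimension
at most $2\sum_{i<m}x_i+z(N-m+1)$. Once $A'$ is fixed, both $B$ and
$B'$ lie in $A_m+A'_m$, which has dimension $m+z$. By the same lemma
with $c=z$, the chain $B'$ varies in dimension at most
$2\sum_{i<m}y_i+z(z+1)$. So $\theta'$ varies in dimension at most
\begin{equation}
\label{eqn:gain}
2\Sigma+z(N+2).
\end{equation}

Now fix $\theta'$. Given nested subspaces
$U_1\subseteq\cdots\subseteq U_m$, consider the flags $E$ with
$U_i\subseteq E_{e_i}$ for all $i$. Choosing $E_{e_m},\ldots,E_{e_1}$
in turn shows that, if there are any, they form a variety of dimension
$$\sum_{i=1}^m(e_i-\dim U_i)(e_{i+1}-e_i)$$
plus a constant independent of the $U_i$. We compare $U_i=A_i$ with
$U_i=A_i+A'_i$, and do the same for $F$. It follows that
$Y_\theta\cap Y_{\theta'}$ is empty or has codimension
\begin{equation}
\label{eqn:loss}
\sum_{i=1}^m\big(x_i(e_{i+1}-e_i)+y_i(f_{i+1}-f_i)\big)
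\geq3\Sigma+z(2N-e_m-f_m)
\end{equation}
in $Y_\theta$. Since $2N-e_m-f_m\geq N+3$, the codimension
\eqref{eqn:loss} exceeds \eqref{eqn:gain} by at least $\Sigma+z\geq1$.
\end{proof}

We turn to the lemmas of Section~\ref{sect:recover} and return to its
notation.

\begin{lemma:line}
There are rational functions $C_1\neq0$ and $C_2$, independent of
$\tau$, such that $J_v=C_1I_\tau\cdot(C_2+W_\tau)$.
\end{lemma:line}

\begin{proof}
A pair $(E,F)$ in relative position $y$ has $E_1=F_1$ exactly when
$y(1)=1$. We sum the identity of Theorem~\ref{thm:padding} over all
such pairs of flags in $\Fq^M$ and group the terms by the line
$L=E_1=F_1$. This gives
\begin{equation}
\label{eqn:doublecount}
\#\Fl_M(\Fq)\cdot J_v=\sum_{(A,B)\in T}P_\tau(A,B)
\sum_L\nu_e(A,L)\,\nu_f(B,L).
\end{equation}
Here $\nu_f(B,L)$ is the number of flags $F$ with $F_1=L$ and
$B_k\subseteq F_{f_k}$ for all $k$, and $\nu_e(A,L)$ is defined in the
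same way.

To find $\nu_f(B,L)$, choose $F_{f_n},\ldots,F_{f_1}$ in turn. The
space $F_{f_k}$ must lie between $B_k+L$ and $F_{f_{k+1}}$, so there are
$$\qbinom{f_{k+1}-\dim(B_k+L)}{f_{k+1}-f_k}$$
choices for it. This number is nonzero, since $f_k\geq k+1$. Its value
when $L\subseteq B_k$ is $\rho_k$ times its value when
$L\not\subseteq B_k$. The number of ways to complete the flag does not
depend on $B$ or $L$. Hence, for a nonzero polynomial $\nu_f^0$
independent of $B$ and $L$,
$$\nu_f(B,L)=\nu^0_f\prod_{k\,:\,L\subseteq B_k}\rho_k
=\nu^0_f\Big(1+\sum_{k\,:\,L\subseteq B_k}\alpha_k\Big).$$
The last sum telescopes because the indices $k$ with $L\subseteq B_k$
form a final segment of $\{1,\ldots,n\}$. The same formula holds for
$\nu_e(A,L)$, with $\beta_j$ in place of $\alpha_k$.

If $(A,B)$ has relative position $y$, then $B_k\cap A_j$ contains
$[r_y(k,j)]$ lines. So the inner sum in \eqref{eqn:doublecount} is
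$$\nu^0_e\nu^0_f\Big([M]+\sum_k\alpha_k[k]+\sum_j\beta_j[j]
+\sum_{k,j}\alpha_k\beta_j[r_y(k,j)]\Big).$$
This can be written as
$$\frac{\nu^0_e\nu^0_f}{q-1}
\Big(C_2+\sum_{k,j}\alpha_k\beta_jq^{r_y(k,j)}\Big)$$
with $C_2$ independent of $y$ and $\tau$. Finally, for each chain $A$
there are $q^{\ell(y)}$ chains $B$ with $(A,B)\in T_y$. Substituting
into \eqref{eqn:doublecount} proves the lemma.
\end{proof}

\begin{lemma:separate}
Suppose $\tau,\tilde\tau\in(S_b)^t$ and $W_\tau=W_{\tilde\tau}$. Then
$R^{k,j}_\tau=R^{k,j}_{\tilde\tau}$ for all $k$ and $j$.
\end{lemma:separate}

\begin{proof}
Put $\Delta^{k,j}=R^{k,j}_\tau-R^{k,j}_{\tilde\tau}$, so that
\begin{equation}
\label{eqn:relation}
\sum_{k,j}\alpha_k\beta_j\Delta^{k,j}=0.
\end{equation}

We first describe these differences. If a multiple of $b$ lies weakly
between $k$ and $j$, then $r_y(k,j)=\min\{k,j\}$ for every
$y\in(S_b)^t$, and so $\Delta^{k,j}=0$. In particular, only indices
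$k,j<n$ contribute to \eqref{eqn:relation}. Otherwise $p<k,j<p+b$ for
some multiple $p$ of $b$. Let $u,\tilde u\in S_b$ be the components of
$\tau$ and $\tilde\tau$ in this block. By \eqref{eqn:product}, the
factors coming from the other blocks cancel in $R^{k,j}_\tau$, leaving
$R^{k,j}_\tau=q^pR_u^{k-p,j-p}$. By Lemma~\ref{lem:degree}, which is
proved independently below, $I_uR_u^{k-p,j-p}$ is a polynomial of
degree at most $\binom b2+b$. Therefore
\begin{equation}
\label{eqn:local}
\Delta^{k,j}=\frac{q^pD^{k,j}}{I_uI_{\tilde u}},\qquad
D^{k,j}\in\mathbb Z[q],\quad\deg D^{k,j}\leq b^2.
\end{equation}

Suppose that some $\Delta^{k,j}$ is nonzero, and fix the largest $k$
for which this happens. Let $p$ be the multiple of $b$ with $p<k<p+b$.
Put
$$d=h+4k+5,$$
and let $\zeta\in\mathbb C$ be a primitive $d$-th root of unity. Since
$d>4n$, the degree $\varphi(d)$ of $\zeta$ over $\mathbb Q$ exceeds
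$12b^3$. The polynomials $I_u$ with $u\in S_b$ have degree at most
$\binom b2$, so none of the functions \eqref{eqn:local}, in any block,
has a pole at $\zeta$.

For $1\leq l<n$ we have
\begin{align*}
\rho_l&=\frac{1-q^{h+4l+5}}{1-q^{h+4l}},&
\rho_l-1&=\frac{q^{h+4l}(1-q^5)}{1-q^{h+4l}},\\
\sigma_l&=\frac{1-q^{g+4l+5}}{1-q^{g+4l}},&
\sigma_l-1&=\frac{q^{g+4l}(1-q^5)}{1-q^{g+4l}}.
\end{align*}
The exponents $h+4l$, $g+4l$, and $g+4l+5$ are positive and at most
$g+4n+1=2h-1<2d$. They are congruent to $0$, $2$, and $3$ modulo $4$,
whereas $d\equiv1$. Hence $d$ divides none of them, and it does not
divide $5$. So $\sigma_l$, $\sigma_l-1$, and $\rho_l-1$ are finite and
nonzero at $\zeta$. Each $\rho_l$ is finite there, and
$\rho_k(\zeta)=0$.

It follows that, for $k'<k$, the quotient
$$\frac{\alpha_{k'}}{\alpha_k}=\frac{\rho_{k'}-1}{\rho_k-1}
\prod_{k'<l\leq k}\rho_l$$
vanishes at $\zeta$. We divide \eqref{eqn:relation} by the nonzero
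rational function $\alpha_k\sigma_n$ and then set $q=\zeta$. Only row
$k$ survives, and we get
\begin{equation}
\label{eqn:row}
\sum_{i=1}^{b-1}\frac{\beta_{p+i}}{\sigma_n}(\zeta)\,
D^{k,p+i}(\zeta)=0.
\end{equation}

Now define $\Theta\in\mathbb Z[q,X]$ by
$$\Theta(q,X)=\sum_{i=1}^{b-1}q^{4i}D^{k,p+i}(q)
\prod_{l=1}^{i-1}(1-Xq^{4l})\prod_{l=i+1}^{b-1}(1-Xq^{4l+5}).$$
Its degree in $X$ is at most $b-2$, and its degree in $q$ is at most
$b^2+\sum_{l=1}^{b-1}(4l+5)\leq6b^2$. We have
$$\frac{\beta_j}{\sigma_n}=q^{g+4j}(1-q^5)\,
\frac{\prod_{j<l<n}(1-q^{g+4l+5})}{\prod_{j\leq l<n}(1-q^{g+4l})}.$$
So, after clearing denominators and removing a common factor that is
nonzero at $\zeta$, equation \eqref{eqn:row} says that
$\Theta(\zeta,\zeta^{g+4p})=0$.

Put
$$a=g+4p-d=12b^2-4(k-p)-3.$$
Then $\zeta^{g+4p}=\zeta^a$ and $6b^2<a<12b^2$. The polynomial
$\Theta(q,q^a)\in\mathbb Z[q]$ has the root $\zeta$, and its degree is
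at most
$$6b^2+12b^2(b-2)<12b^3<\varphi(d).$$
It is therefore zero. Since $a$ exceeds the degree of $\Theta$ in $q$,
distinct monomials of $\Theta$ remain distinct under the substitution
$X=q^a$. Hence $\Theta=0$.

On the other hand, let $i$ be the least index with $D^{k,p+i}\neq0$,
and set $X=q^{-4i}$. Every later summand of $\Theta$ contains the
factor $1-Xq^{4i}$ and vanishes. The $i$-th summand does not vanish.
So $\Theta\neq0$, a contradiction.
\end{proof}

The proof of the last lemma is an inductive form of Deodhar's
comparison between Kazhdan-Lusztig polynomials and
subwords~\cite{Deo}, in which we also keep track of rank functions.

\begin{lemma:degree}
For any permutations $y\leq u$ and any $k$ and $j$,
$$\ell(y)+r_y(k,j)+\deg P_{y,u}\leq\ell(u)+r_u(k,j).$$
\end{lemma:degree}

\begin{proof}
Let $\delta(y,u)=\max_{k,j}\big(r_y(k,j)-r_u(k,j)\big)$. We show by
induction on $\ell(u)$ that
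$$\deg P_{y,u}\leq\ell(u)-\ell(y)-\delta(y,u).$$
This is clear for $u=id$. Otherwise, choose $i$ with $x=us_i<u$. For
any permutation $z$, write $z^-<z^+$ for the two elements of
$\{z,zs_i\}$. Then $r_{z^+}(k,j)=r_z(k,j)$ for $k\neq i$, and
$$r_{z^+}(i,j)=\max\{r_z(i-1,j),\ r_z(i+1,j)-1\}.$$
These expressions are monotone in $r_z$, and adding a constant to
$r_z$ adds the same constant to them. Since $x^+=u$, it follows that
$$\delta(y^+,u)\leq\delta(y^-,x)\qquad\text{and}\qquad
\delta(y^+,u)\leq\delta(y^+,x).$$
By induction, each of $P_{y^-,x}$ and $qP_{y^+,x}$ is either zero or
has degree at most
$$\ell(u)-\ell(y^+)-\delta(y^+,u).$$
By \eqref{eqn:recursion}, the same bound holds for $P_{y,u}$. If
$y=y^+$, we are done. If $y=y^-$, then $\ell(y)=\ell(y^+)-1$ and
$r_y\leq r_{y^+}+1$, so
$\ell(y)+\delta(y,u)\leq\ell(y^+)+\delta(y^+,u)$, and the required
bound again follows.
\end{proof}

\end{document}
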